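# On the Gram dimension of a graph and the strong Arnold property

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a graph on $n$ vertices. Let $\mathcal V(G)$ be the space of real symmetric $n\times n$ matrices that vanish on the diagonal and on the edges of $G$. For a positive semidefinite matrix $A$, written $A\ge0$, put
$$K(A)=\{T\ge 0:\ T-A\in\mathcal V(G)\}.$$
This compact convex set consists of the *completions* of the entries of $A$ on the vertices and edges. The *Gram dimension* $\mathrm{gd}(G)$ is the least $k$ such that every $K(A)$ contains a matrix of rank at most $k$.

Van der Holst [H] introduced a variant $\nu^=(G)$ of a parameter of Colin de Verdière [C]. It is the largest corank of a matrix $M\ge0$ that vanishes on the non-edges of $G$ and has the *strong Arnold property*: the only $X\in\mathcal V(G)$ with $MX=0$ is $X=0$.

Laurent and Varvitsiotis [LV1] proved that $\nu^=(G)\le \mathrm{gd}(G)$, with equality when either side is at most $4$. They asked whether equality always holds. **We do not settle this question for all graphs.** We prove two forms of the equality that apply to an arbitrary graph $G$.

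The first form is a stable one. The *join* of several graphs is their disjoint union together with all edges between different factors. In Theorem 2 and Corollary 2 we show that the join $G^{(m)}$ of $m\ge n-\nu^=(G)$ copies of $G$ satisfies
$$\mathrm{gd}(G^{(m)})=\nu^=(G^{(m)})=(m-1)n+\nu^=(G). \tag{0}$$
Thus the Gram dimension determines $\nu^=$, and the general question becomes equivalent to a formula for $\mathrm{gd}(G^{(2)})$.

The second form, our main result, is topological. By definition, $\mathrm{gd}(G)\ge k$ if and only if there is an $A$ such that each $T\in K(A)$ is positive definite on some $k$-dimensional subspace $N(T)$. Theorem 3 states that $\nu^=(G)\ge k$ if and only if the same holds with $N(T)$ depending *continuously* on $T$. The strong Arnold property is a transversality condition, and topological arguments do not usually produce transversality. Here we obtain it from a parity argument for real algebraic cycles.

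The closest earlier result is in [LV2], where $\nu^=(G)$ is characterized by partial matrices satisfying a nondegeneracy condition that forces a unique completion. Theorem 3 assumes neither nondegeneracy nor uniqueness. The proof of Theorem 1 repeatedly maximizes an unspecified entry, a device from the work of Belk and Connelly on realizable graphs [Be], [BC]. See [CG] for a related iteration.

## I. Preliminaries

Write $\mathcal V=\mathcal V(G)$. We use the trace inner product and its norm on matrices. For $U\in\mathbf R^{n\times t}$, let $F(U)$ be the orthogonal projection of $UU^T$ to $\mathcal V$. Thus
$$\langle F(U),X\rangle=\mathrm{tr}(U^TXU),\qquad X\in\mathcal V. \tag{1}$$
We call $U$ a *zero* if $F(U)=0$. It is a *regular zero* if in addition $XU\ne0$ for each nonzero $X\in\mathcal V$. Writing $M=UU^T$, we see that
$$z(G)=n-\nu^=(G)$$
is the least number of columns of a regular zero. Appending zero columns preserves regular zeros. We also put $c(G)=n-\mathrm{gd}(G)$.

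**Remark 1** ([LV1]). There is an $A$ of rank $\nu^=(G)$ with $K(A)=\{A\}$. In particular $c(G)\le z(G)$.

Proof. Let $M$ realize $\nu^=(G)$, and let $A$ be the orthogonal projection onto $\ker M$. For $T\in K(A)$ we have $\mathrm{tr}(MT)=\mathrm{tr}(MA)=0$, and hence $MT=0$. Therefore $M(T-A)=0$, and $T=A$. ♠

**Lemma 1.**

1) If $G$ is the join of $G_1,\dots,G_m$, then $z(G)=\max_j z(G_j)$.

2) If $e$ is a non-edge of $G$, then $z(G)\le z(G+e)+1$.

Proof. For a join, $\mathcal V(G)$ consists of the block diagonal matrices with blocks in the spaces $\mathcal V(G_j)$. Hence $U$ is a regular zero exactly when each of its $m$ blocks of rows is one, and 1) follows.

For 2), let $e=ij$ and let $U$ be a regular zero for $G+e$. Append the column $w$ with $w_i=1$, $w_j=-(UU^T)_{ij}$, and all other entries $0$. The result is a zero for $G$. Suppose that $X\in\mathcal V(G)$ annihilates it. Then $X_{ji}=(Xw)_j=0$, so $X\in\mathcal V(G+e)$. Since $XU=0$, we get $X=0$. ♠

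We will twice use the standard fact that rank drops at the boundary of a convex family of semidefinite forms. See [B], or the proof of Theorem 1 in [DL]. In particular, suppose that $T\in K(A)$ is positive definite and $0\ne X\in\mathcal V$. Then $X$ is indefinite, because its diagonal vanishes. The line $T+sX$ therefore meets $K(A)$ in a bounded segment with singular endpoints.

## II. Joins

We begin with the case of Theorem 3 in which the subspace does not move.

**Proposition 1.** Suppose that each $T\in K(A)$ is positive definite on one fixed $k$-dimensional subspace $N$. Then $\nu^=(G)\ge k$.

Proof. By compactness the hypothesis also holds for $A+\epsilon I$ when $\epsilon>0$ is small. We may therefore assume that $A$ is positive definite. Let the $n-k$ columns of $W$ span $N^\perp$. For positive definite $T\in K(A)$ put
$$\phi(T)=\mathrm{tr}(W^TT^{-1}W).$$

Suppose that $T$ tends to a singular $T_0\in K(A)$, and let $0\ne v\in\ker T_0$. Then $v\notin N$, so $W^Tv\neq0$. The Cauchy–Schwarz inequality gives $\|W^Tv\|^2\le (v^TTv)\,\phi(T)$, and hence $\phi(T)\to\infty$. Thus $\phi$ attains its minimum at a positive definite $T$.

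Put $U=T^{-1}W$. Differentiating $\phi$ gives $\mathrm{tr}(U^TXU)=0$ for all $X\in\mathcal V$, so $U$ is a zero. Suppose that $XU=0$ with $0\ne X\in\mathcal V$. Then $(T+sX)U=W$, and hence $\phi(T+sX)=\mathrm{tr}(W^TU)$ is independent of $s$. This is impossible as $T+sX$ approaches an endpoint of its segment. Therefore $U$ is regular. ♠

**Theorem 1.** Each graph $G$ has a set $E$ of at most $c(G)$ non-edges such that $\nu^=(G+E)\ge\mathrm{gd}(G)$.

Proof. Choose $A$ such that every element of $K_0=K(A)$ has rank at least $\mathrm{gd}(G)$. If $K_i$ is not a point, choose a non-edge $e_i$ whose entry is not constant on $K_i$. Let $K_{i+1}$ be the subset of $K_i$ on which this entry is largest. Each $K_i$ is then a full set of completions for the graph $G+\{e_0,\dots,e_{i-1}\}$.

Let $r_i$ be the largest rank in $K_i$. We claim that $r_{i+1}<r_i$. Suppose instead that $T\in K_{i+1}$ has rank $r_i$, and choose $T'\in K_i\setminus K_{i+1}$. Since $(T+T')/2$ has rank at most $r_i$, the range of $T$ contains that of $T'$. Hence $T+\epsilon(T-T')\in K_i$ for small $\epsilon>0$, which contradicts the maximality of the entry $e_i$ at $T$.

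The process therefore stops after at most $n-\mathrm{gd}(G)$ steps, at a single matrix $T$ of rank at least $\mathrm{gd}(G)$. Let $E$ be the set of chosen non-edges, and apply Proposition 1 to $G+E$ with $N$ the range of $T$. ♠

**Corollary 1.** Every graph satisfies $\mathrm{gd}(G)\le \frac12\,(n+\nu^=(G))$.

Proof. By Lemma 1 and Theorem 1, $z(G)\le z(G+E)+|E|\le 2c(G)$. ♠

**Theorem 2.** Let $G$ be the join of $G_1,\dots,G_m$. Assume that at least $z(G)$ of the factors satisfy $z(G_j)=z(G)$. Then $\mathrm{gd}(G)=\nu^=(G)$.

Proof. Suppose that $c(G)<z(G)$, and take $E$ as in Theorem 1. Each non-edge of $G$ lies within one factor. Since $|E|<z(G)$, some factor with $z(G_j)=z(G)$ contains no element of $E$. Lemma 1 then gives $z(G+E)\ge z(G)$. But Theorem 1 gives $z(G+E)\le c(G)<z(G)$, a contradiction. ♠

**Corollary 2.** Formula (0) holds for every $G$ and every positive integer $m\ge n-\nu^=(G)$. Furthermore, $\mathrm{gd}=\nu^=$ for all graphs if and only if
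$$\mathrm{gd}(G^{(2)})=n+\mathrm{gd}(G) \tag{2}$$
for all graphs $G$.

Proof. The first statement follows from Lemma 1 and Theorem 2. Equation (2) says that $c(G^{(2)})=c(G)$. If $c=z$ for all graphs, it follows from Lemma 1. Conversely, iterating (2) gives $c(G)=c(G^{(2^j)})$, which equals $z(G)$ for large $j$ by (0). ♠

## III. A parity argument

We use the cycle map of Borel and Haefliger ([BH]; see also [BW]). Let $Y$ be an algebraic variety over $\mathbf R$, possibly singular or reducible, with $Y(\mathbf R)$ compact. Assign to an irreducible $d$-dimensional subvariety $Z$ the fundamental class of $Z(\mathbf R)$ if that set has dimension $d$, and zero otherwise. This rule defines a homomorphism from algebraic $d$-cycles to $H_d(Y(\mathbf R);\mathbf Z/2)$. It respects rational equivalence and commutes with proper push-forward.

All homology classes and intersection numbers below are taken modulo $2$.

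Assume that $D=\dim\mathcal V\ge1$ and $t\ge1$. Let $S$ be the unit sphere of $\mathbf R^{n\times t}$, let $P$ be the projective space of lines in $\mathcal V$, and let $\Delta$ be a closed $D$-dimensional ball.

**Proposition 2.** Suppose that a continuous map $B:\Delta\times P\to S$ has the following properties.

1) For $x\in\partial\Delta$, the value $B(x,X)=b(x)$ does not depend on $X$. The map $F\circ b$ does not vanish and has odd degree about the origin.

2) There is no pair $(x,X)$ with both $F(B(x,X))=0$ and $X\,B(x,X)=0$.

Then there is a regular zero with $t$ columns.

Proof. Assume that there is none. Put $d=nt-1-D$. Fix $X_0\in P$, and write $B_0$ for the disk $x\mapsto B(x,X_0)$.

*Step 1: an algebraic cycle of zeros.* Let $Q$ be the smooth affine quadric $\mathrm{tr}(U^TU)=1$, so that $Q(\mathbf R)=S$. By generic smoothness there is a nonempty Zariski open subset $\Omega$ of the affine space $\mathcal V$ over which $F|_Q$ is smooth. Choose a real $y\in\Omega$ with $\|y\|<\min\|F\circ b\|$.

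The intersection number of $B_0$ with the manifold $C=\{U\in S:F(U)=y\}$ is the degree of $F\circ b$, and hence is $1$. In particular $C$ is nonempty, of dimension $d\ge0$.

Consider in $Q\times\mathbf P^1$ the locus
$$F(U)=\frac{2s}{1+s^2}\,y,$$
taken over those $s$ for which the right side is defined and lies in $\Omega$. Let $Y$ be its Zariski closure. Each component of $Y$ has dimension $d+1$ and dominates $\mathbf P^1$. The fibers $Y_0$ and $Y_1$ are therefore rationally equivalent $d$-cycles on $Y$. The fiber $Y_1$ is smooth with real locus $C$, and $F$ vanishes on $Y_0$.

The set $Y(\mathbf R)$ is compact, and $\|F(U)\|\le\|y\|$ on it. Its image in $S$ thus avoids $b(\partial\Delta)$. Consequently the real cycle of $Y_0$ also has intersection number $1$ with $B_0$.

Write $Y_0=\sum m_iZ_i$, and discard the components whose real loci have dimension less than $d$. Since $F$ is even, the remaining cycle is invariant under $U\mapsto-U$.

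*Step 2: lifting the cycle.* The real points of each remaining $Z_i$ are Zariski dense in it. At each of them the linear map $X\mapsto XU$ on $\mathcal V$ has a nontrivial kernel, because no zero is regular. It therefore has a nontrivial kernel over the field generated by the ratios of the entries of $U$ on $Z_i$. We obtain a rational map $U\mapsto X(U)\in P$ on $Z_i$, homogeneous of degree zero, with $X(U)U=0$. We use the same formula on $Z_i$ and on $-Z_i$.

Let $\widetilde Z_i$ be the Zariski closure of the graph of this map. Its projection to $Z_i$ is proper and birational. Hence the $d$-cycle
$$\gamma=\sum m_i\,\widetilde Z_i(\mathbf R)$$
in $S\times P$ pushes forward to the real cycle of $Y_0$. Every point $(U,X)$ in the support of $\gamma$ satisfies
$$F(U)=0,\qquad XU=0. \tag{3}$$

The cycle $\gamma$ is invariant under the free involution $(U,X)\mapsto(-U,X)$. The projection to $P$ factors through the quotient by this involution, in which each simplex is covered twice. Thus $\gamma$ maps to zero in $H_d(P)$. Since $d<\dim S$, the projection $H_d(S\times P)\to H_d(P)$ is an isomorphism. Therefore $\gamma$ is homologous to zero in $S\times P$.

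*Step 3: two intersection numbers.* Define maps from $\Delta\times P$ to $S\times P$ by
$$\Gamma_0(x,X)=(B_0(x),X),\qquad \Gamma_1(x,X)=(B(x,X),X).$$
These chains have dimension complementary to that of $\gamma$. By 1) they have the same boundary, and this boundary avoids $\gamma$. Hence $\Gamma_0+\Gamma_1$ is a cycle, and Step 2 gives $\Gamma_0\cdot\gamma=\Gamma_1\cdot\gamma$.

The left side is the intersection number of $B_0$ with the push-forward of $\gamma$ to $S$, which is $1$ by Step 1. The right side is $0$, because by 2) and (3) the image of $\Gamma_1$ misses $\gamma$. This contradiction completes the proof. ♠

## IV. Continuous families of subspaces

**Theorem 3.** For every graph $G$ and every $k$ with $1\le k\le n$, the following are equivalent.

1) $\nu^=(G)\ge k$.

2) There are a matrix $A\ge0$ and a continuous map $T\mapsto N(T)$ from $K(A)$ to the Grassmannian of $k$-dimensional subspaces of $\mathbf R^n$, such that each $T$ is positive definite on $N(T)$.

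Proof. Remark 1 shows that 1) implies 2). Assume 2), and put $t=n-k$. We may assume $\mathcal V\neq0$, since otherwise $\nu^=(G)=n$. We will construct a map as in Proposition 2.

*Step 1: reductions and two estimates.* The bundle with fibers $N(T)^\perp$ over the convex set $K(A)$ is trivial. Hence there is a continuous $n\times t$ matrix $W(T)$ whose columns span $N(T)^\perp$. The hypothesis says that $T+W(T)W(T)^T$ is positive definite.

Extend $W$ continuously to all symmetric matrices. By compactness this positivity persists on $K(A+\epsilon I)$ for small $\epsilon>0$. We use only this positivity below, so we may assume that $A$ is positive definite. Since $K=K(A)$ contains singular matrices, we have $t\ge1$.

Choose positive constants $a,\kappa,w$ such that, for all $T\in K$,
$$A\ge aI,\qquad T+W(T)W(T)^T\ge\kappa I,\qquad \|W(T)\|\le w.$$
For positive definite $T\in K$ put $h(T)=\mathrm{tr}\,T^{-1}$. Choose $R>h(A)$ so large that
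$$q_0=\frac{\kappa R}{n}-1>\frac{w^2}{a}.$$
The function $h$ is convex and tends to infinity at the boundary of $K$. Hence $\Delta=\{h\le 2R\}$ is a convex body in $A+\mathcal V$ with $A$ in its interior.

For each $T\in K$ we have two implications:
$$v^TTv\le1,\quad \|v\|^2\ge R/n\quad\Longrightarrow\quad \|v^TW(T)\|^2\ge q_0, \tag{4}$$
$$\mathrm{tr}(U^TTU)=\mathrm{tr}(W(T)^TU)\ge q_0\quad\Longrightarrow\quad \langle F(U),A-T\rangle>0. \tag{5}$$
The first follows from the choice of $\kappa$. For the second, let $q$ be the common value of the two traces. Then $q\le w\|U\|$, so $\mathrm{tr}(U^TAU)\ge aq^2/w^2>q$. Now apply (1).

*Step 2: the construction.* Let $T\in\Delta$ and $0\ne X\in\mathcal V$. Choose a basis $v_1,\dots,v_n$ of $\mathbf R^n$ with
$$v_i^TTv_j=\delta_{ij},\qquad Xv_j=\mu_jTv_j.$$
Then $\sum v_jv_j^T=T^{-1}$. Since $X$ is indefinite, the extreme eigenvalues satisfy $\mu_-<0<\mu_+$. Moreover $T+sX\in K$ exactly when $-1/\mu_+\le s\le-1/\mu_-$.

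Define $\theta(\mu)=-\mu/\mu_+^2$ on $[0,\mu_+]$ and $\theta(\mu)=-\mu/\mu_-^2$ on $[\mu_-,0]$. Let $\alpha:\Delta\to[0,1]$ be continuous, equal to $1$ where $h\le R$, and equal to $0$ on $\partial\Delta$. Put
$$T_j=T+\alpha(T)\theta(\mu_j)X,\qquad r_j=v_j^TW(T_j),\qquad B(T,X)=\sum_{j=1}^n v_jr_j. \tag{6}$$
Thus for each eigenvector we evaluate $W$ at its own point of the segment through $T$. Each $T_j$ lies in $K$, and
$$v_j^TT_jv_j=1+\alpha(T)\theta(\mu_j)\mu_j\le1. \tag{7}$$

The matrix $B(T,X)$ does not depend on the choice of basis. It is unchanged when $X$ is multiplied by a nonzero real number.

To check continuity, put $L=T^{-1/2}XT^{-1/2}$. Let $f_{il}(\mu)$ be the entries of $T^{-1/2}W(T+\alpha(T)\theta(\mu)X)$, extended by constants outside $[\mu_-,\mu_+]$. With $E_{il}$ denoting the $n\times t$ matrix units, we have
$$B(T,X)=T^{-1/2}\sum_{i,l}f_{il}(L)E_{il}.$$
The functions $f_{il}$ are jointly continuous in $(\mu,T,X)$. By continuity of the functional calculus, $B$ is continuous on $\Delta\times P$.

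*Step 3: verification.* The $v_j$ are linearly independent. Hence $B=0$ only if all $r_j$ vanish. Since $XB=\sum\mu_jTv_jr_j$, we have $XB=0$ only if $r_j=0$ whenever $\mu_j\ne0$.

Suppose first that $h(T)\le R$, and take $j$ with $\mu_j=\mu_+$. Then $T_j$ is an endpoint of the segment and $T_jv_j=0$. Positivity of $T_j+W(T_j)W(T_j)^T$ gives $r_j\ne0$. Thus $XB\ne0$.

Suppose next that $h(T)\ge R$. Since $\sum\|v_j\|^2=h(T)$, some $v_j$ satisfies $\|v_j\|^2\ge R/n$. By (4) and (7) we get $\sum\|r_j\|^2\ge q_0$, and in particular $B\ne0$.

Assume in addition that $XB=0$ or that $T\in\partial\Delta$. In either case $T_j=T$ whenever $r_j\ne0$. Therefore
$$\mathrm{tr}(B^TTB)=\sum\|r_j\|^2=\mathrm{tr}(W(T)^TB),$$
and (5) gives
$$\langle F(B),A-T\rangle>0. \tag{8}$$

We have shown that $B$ never vanishes, and that $XB$ and $F(B)$ never vanish together. On $\partial\Delta$ we have $B=T^{-1}W(T)$, which does not depend on $X$. By (8), $F\circ B$ is homotopic there, through nonvanishing maps, to $T\mapsto A-T$. Its degree is therefore $\pm1$.

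Proposition 2, applied to $B/\|B\|$, yields a regular zero with $n-k$ columns. Hence $\nu^=(G)\ge k$. ♠

Theorem 3 has the following consequence for every completion problem on $G$. We list eigenvalues in decreasing order.

**Corollary 3.** Suppose that $\nu^=(G)<k<n$. Then for every $A\ge0$ there is a $T\in K(A)$ with $\lambda_k(T)=\lambda_{k+1}(T)$.

Proof. Otherwise $\lambda_k(T)>\lambda_{k+1}(T)\ge0$ throughout $K(A)$. The span of the first $k$ eigenvectors is then a continuous family as in Theorem 3, so $\nu^=(G)\ge k$. ♠

The full equality $\mathrm{gd}=\nu^=$ would say that the common eigenvalue in Corollary 3 can be taken to be zero. We close by showing why Theorem 3 does not give this directly: for an individual $A$, a rank bound need not yield a continuous family.

**Example 1.** Let $G=K_{2,2}$ and $0<\beta<1$. Consider the positive semidefinite matrices of the form
$$T=\begin{pmatrix}P_x&\beta J\\ \beta J&P_y\end{pmatrix},\qquad P_x=\begin{pmatrix}1&x\\x&1\end{pmatrix},\qquad J=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
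They form a set $K(A)$. Since $J$ is invertible, so is $P_x$, and its Schur complement is
$$\begin{pmatrix}1-\dfrac{\beta^2}{1+x}&y\\ y&1-\dfrac{\beta^2}{1-x}\end{pmatrix}. \tag{9}$$
This matrix is never zero, so every completion has rank at least $3$.

On the boundary of $K(A)$ the kernel of (9) is a line. It is the first coordinate axis when $x=\beta^2-1$ and the second when $x=1-\beta^2$. Its slope is negative on the arc $y>0$ and positive on the arc $y<0$. The kernels of the boundary matrices therefore form a Möbius band.

A continuous family of $3$-dimensional subspaces as in Theorem 3 would give a continuous vector $W(T)$ never orthogonal to $\ker T$. Such a vector would orient the band. Hence no such family exists for this $A$, although $\mathrm{gd}(G)=\nu^=(G)=3$ by Theorem 2.

By Theorem 3, what remains open in the question of Laurent and Varvitsiotis is whether a continuous family with $k=\mathrm{gd}(G)$ always exists for a suitable choice of $A$.
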